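\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Exact controllability to trajectories for multidimensional scalar conservation laws: arbitrary data, a necessary condition and the minimal time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove exact controllability to trajectories for entropy solutions of multidimensional scalar conservation laws, with no non-degeneracy of the flux, no regularity of the domain and, in bounded domains, no restriction on the range of the initial datum. In dimensions two and three, for strongly non degenerate fluxes and solutions of locally bounded variation, we show that the replacement condition of Donadello and Perrollaz is necessary as well as sufficient, and we find the minimal control time in convex domains. In particular, controllability in this class can fail in every time although no characteristic speed vanishes.
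\end{abstract}

\section{Introduction}

This paper deals with the scalar conservation law
\begin{equation}\label{eq:claw}
\partial_t u+\Div_x f(u)=0,\qquad t>0,\quad x\in\Omega\subset\R^d,
\end{equation}
where $\Omega$ is a nonempty open set and $f\in\mathcal C^1(\R;\R^d)$. Given an initial state $u_0$ and an entropy solution $v$, we look for an entropy solution $u$ with $u(0)=u_0$ and $u(T)=v(T)$. Nothing is prescribed on $\partial\Omega$: the boundary values are the control.

In one space dimension the subject goes back to Ancona and Marson, \cite{AM}, and Horsin, \cite{H}. Non convex fluxes are considered in \cite{L,ADM}, and additional source controls in \cite{AN}. For systems there are obstructions, found by Bressan and Coclite, \cite{BC}; see \cite{ZLH} for a recent study of control to constants on an interval.

In several dimensions the reference result, and to our knowledge still the best one, is due to Donadello and Perrollaz, \cite{DP}. Their Lyapunov method was later adapted to junctions in \cite{DZ}. They assume that $\Omega$ is smooth, that $f$ is non degenerate, and that both $u_0$ and $v$ take values in an interval $I$ on which $f'\cdot w\ge c>0$ for some vector $w$. Under this \emph{replacement condition} they obtain controllability after the time $L/c$, where $L$ is the width of $\Omega$ in the direction $w$.

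Our first theorem removes the assumptions on $\partial\Omega$ and on the non-degeneracy of $f$. It replaces $L/c$ by an intrinsic exit time, which is never larger and may be much smaller. In bounded domains it allows any bounded $u_0$. For targets without shocks it only requires $f'\neq0$ on $I$.

The last condition says that every characteristic line leaves $\Omega$, and the linear theory suggests that it should suffice for all targets. Our second theorem shows that this is false for solutions of locally bounded variation. A contact discontinuity can absorb one family of characteristics and emit another one tangentially, as is well known in one dimension, \cite{Daf}. When the discontinuity is an envelope of the emitted family, the outgoing wave determines the incoming one. We construct solutions in which such reflections occur as many times as we wish along a prescribed zigzag, so that the final state determines a part of the initial state. They are perturbations of a staircase-shaped shock between two constants, a limiting case of the non planar shocks described by Serre, \cite{Se}. As a result, in dimensions two and three, controllability is governed by the convex hull of $f'(I)$.

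\section{Preliminary definitions and main results}

We write $z=(t,x)$ and $F(\xi)=(\xi,f(\xi))$. Throughout, $I$ is a compact interval with nonempty interior and $K_I$ is the convex hull of $f'(I)$. The Kruzhkov semigroup on $L^\infty(\R^d)$ is denoted by $\mathcal S_t$.

\begin{defi}
An \emph{entropy solution} on $[0,T]\times\Omega$ is a bounded function $u\in\mathcal C^0([0,T];L^1_\loc(\Omega))$ such that, for all $k\in\R$,
\begin{equation}\label{eq:entropy}
\Div_z\big[\sign(u-k)(F(u)-F(k))\big]\le0\quad\text{in }\mathcal D'((0,T)\times\Omega).
\end{equation}
We say that it \emph{steers} $u(0)$ to $u(T)$ in time $T$. It is \emph{shock-free} if \eqref{eq:entropy} is an equality for all $k$, as happens for locally Lipschitz solutions.
\end{defi}

\begin{defi}
The triple $(f,\Omega,I)$ satisfies the \emph{replacement condition} of \cite{DP} if, for some $w\in\R^d$,
\[
c(w):=\min_I f'\cdot w>0,\qquad L(w):=\sup_{x,y\in\Omega}w\cdot(x-y)<\infty .
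\]
Let $K\subset\R^d$ be compact and convex. A \emph{$K$-path of duration $T$} is a Lipschitz curve $\gamma:[0,T]\to\Omega$ with $\dot\gamma\in K$ a.e. The \emph{exit time} $\tau_\Omega(K)\in(0,\infty]$ is the supremum of these durations.
\end{defi}

Since $\Omega$ is open, every $K$-path can be prolonged. Hence none has duration $T\ge\tau_\Omega(K)$. Clearly $\tau_\Omega(K_I)\le L(w)/c(w)$ whenever $c(w)>0$. For bounded $\Omega$, the replacement condition is equivalent to $0\notin K_I$, and to $\tau_\Omega(K_I)<\infty$. If $\Omega$ is convex and $\tau=\tau_\Omega(K_I)$ is finite, the convex sets $\tau K_I$ and $\Omega-\Omega$ are disjoint. Separating them gives
\begin{equation}\label{eq:minimax}
\tau_\Omega(K_I)=\min_{c(w)>0}L(w)/c(w)\qquad(\Omega\text{ convex}).
\end{equation}

\begin{thm}\label{th:control}
Let $\Omega$ be any open set, $f\in\mathcal C^1$ and $\tau=\tau_\Omega(K_I)$. Let $v$ be an entropy solution on $[0,T_2]\times\Omega$ with values in $I$.
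\begin{itemize}
\item[(i)] If $T_1,T_2\ge\tau$, every $u_0$ with values in $I$ can be steered to $v(T_2)$ in time $T_1$, by a solution with values in $I$.
\item[(ii)] Let $\Omega$ be bounded and $0\notin K_I$. For every $M$ there is $T_M<\infty$, depending only on $f,\Omega,I,M$, such that every $u_0$ with $\|u_0\|_\infty\le M$ can be steered to $v(T_2)$ in time $T_1$, provided $T_1\ge T_M$ and $T_2\ge\tau$.
\item[(iii)] Let $\Omega$ be bounded and assume only that $f'\ne0$ on $I$. Then the conclusion of (ii) holds for shock-free $v$, with $\tau$ replaced by a finite time depending only on $f,\Omega,I$.
\end{itemize}
\end{thm}

\begin{remark}
Part (i) contains \cite[Theorem 1]{DP}. Under the hypotheses of that theorem our solution has a strong boundary trace, by \cite{V}, and this trace is the control. To see the gain, take $f(u)=(u,u^2/2)$, $I=[-\frac12,\frac12]$ and $\Omega=\{|x_1-(1+x_2^2)^{1/2}|<\eps\}$. The flux is degenerate and $L(w)=\infty$ for all $w\neq0$, while $\tau\le4\eps$.
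\end{remark}

\begin{defi}
The flux is \emph{strongly non degenerate on $I$} if $f\in\mathcal C^\infty$ and, for every $n\in\R^{1+d}\setminus\{0\}$, the function $n\cdot F'$ has at most $d$ zeros in $I$, counted with multiplicity, and no zero of infinite order in $\R$.
\end{defi}

The multidimensional Burgers flux $(u^2,\dots,u^{d+1})$, plus any linear function, has this property on every interval.

\begin{thm}\label{th:obstruction}
Let $d\ge2$, let $\Omega$ be any open set and let $f$ be strongly non degenerate on $I$. Let $\alpha<\beta$ be in $I$ and
\[
0<T<\tau_\Omega\big([f'(\alpha),f'(\beta)]\big).
\]
There exist $v_0\in BV_\loc(\R^d;I)$ and a ball $U_0\subset\Omega$, on which $v_0$ is not constant, with the following property. Every entropy solution $u$ on $[0,T]\times\Omega$ which belongs to $BV_\loc((0,T)\times\Omega)$ and satisfies $u(T)=\mathcal S_Tv_0$ in $\Omega$ also satisfies $u(0)=v_0$ in $U_0$.
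\end{thm}

Here $u$ is not required to take values in $I$. Let us say that $(f,\Omega,I)$ is \emph{$BV$-controllable in time $T$} if, for all $u_0,v_0\in BV_\loc(\R^d;I)$, some entropy solution in $BV_\loc((0,T)\times\Omega)$ steers $u_0|_\Omega$ to $\mathcal S_Tv_0|_\Omega$ in time $T$.

\begin{cor}\label{cor}
Let $d\in\{2,3\}$, let $\Omega$ be bounded and let $f$ be strongly non degenerate on $I$.
\begin{itemize}
\item[(a)] The triple $(f,\Omega,I)$ is $BV$-controllable in some time if and only if it satisfies the replacement condition.
\item[(b)] If $\Omega$ is convex, the triple is $BV$-controllable in time $T$ if and only if $T\ge\tau_\Omega(K_I)$.
\end{itemize}
\end{cor}

\begin{example}\label{ex}
Let $f(u)=(\sin u,-\cos u)$ and $I=[-\theta,\theta]$, with $0<\theta<\pi$. Every characteristic line leaves a disc of diameter $D$ within the time $D$. Yet the minimal time of $BV$-controllability is $D/\cos\theta$ if $\theta<\pi/2$, and it is infinite if $\theta\ge\pi/2$. For $\theta<\pi/2$, every $K_I$-path can be slowed down until its velocity lies on the chord $[f'(-\theta),f'(\theta)]$. So Theorem~\ref{th:obstruction} applies to all $T<\tau_\Omega(K_I)$ in every open set, convex or not.
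\end{example}

\begin{remark}
We do not know whether Theorem~\ref{th:obstruction} holds for merely bounded $u$. For $d\ge4$, and for general non convex domains, the lower bound of Theorem~\ref{th:obstruction} need not match the upper bound of Theorem~\ref{th:control}.
\end{remark}

\section{Domains of dependence and jumps of entropy solutions}

We collect the known facts that we use. By \cite{K}, $\mathcal S_t$ preserves order, constants and $BV_\loc$, and two entropy solutions satisfy
\begin{equation}\label{eq:kato}
\partial_t(u-v)^++\Div_x\big[\chi_{\{u>v\}}(f(u)-f(v))\big]\le0 .
\end{equation}
This gives the $L^1$ contraction in cones, which has two consequences. First, if uniformly bounded entropy solutions converge in $L^1_\loc(\Omega)$ at every time, they converge uniformly in time, and the limit is an entropy solution. Second, by comparison with its translates, a solution in $BV_\loc((0,T)\times\Omega)$ has locally bounded variation up to $t=T$.

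The next lemma is a local form of estimates found in \cite{P} and \cite[Proposition A.1]{Se}.

\begin{lemma}\label{lem:cone}
Let $K$ be compact and convex. Let $u,v$ be entropy solutions, for $t_0\le t\le t_1$, near the cone $\{(t,x):x\in x_0-(t_1-t)K\}$. Assume that $\frac{f(u)-f(v)}{u-v}\in K$ wherever $u>v$. If $x_0\in\supp(u-v)^+(t_1)$, then $x_0-(t_1-t_0)K$ meets $\supp(u-v)^+(t_0)$.
\end{lemma}

\begin{proof}
By convexity, $D(t,x)=\dist(x,x_0-(t_1-t)K)$ is nondecreasing in each direction $(1,\omega)$ with $\omega\in K$. By \eqref{eq:kato}, $\int(u-v)^+(\eps-D)^+dx$ is then nonincreasing in time for all small $\eps>0$.
\end{proof}

If $u$ and $v$ take values in $I$, the lemma applies with $K=K_I$.

For $BV$ functions we use traces and Vol'pert's chain rule, see \cite{AFP,D}. If $u$ is a $BV_\loc$ entropy solution, the diffuse part $\tilde Du$ of its derivative satisfies $F'(u)\cdot\tilde Du=0$. At almost every jump point, with traces $u^-<u^+$ and normal $n$ pointing to the side of $u^+$, the Rankine--Hugoniot and Oleinik conditions hold:
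\begin{equation}\label{eq:oleinik}
n\cdot(F(k)-F(u^-))\ge0\quad\text{for }k\in[u^-,u^+],\quad\text{with equality at }k=u^+ .
\end{equation}
In particular
\begin{equation}\label{eq:lax}
n\cdot F'(u^-)\ge0\ge n\cdot F'(u^+).
\end{equation}
Conversely, $F'(u)\cdot\tilde Du=0$ and \eqref{eq:oleinik} imply \eqref{eq:entropy}.

Finally we need a theorem of Silvestre, \cite[Theorem 1.2 and Section 2.3]{Si}.

\begin{thm}\label{th:silvestre}
Let $f$ be smooth, and assume that no function $n\cdot F'$ with $n\ne0$ has a zero of infinite order. Let $u$ be an entropy solution and let $\nu$ be the dissipation measure of the entropy $u^2/2$. If $\nu(B_\rho(z_0))=o(\rho^d)$, then the essential oscillation of $u$ on $B_\rho(z_0)$ tends to zero with $\rho$.
\end{thm}

A cut-off function gives $\nu(B_\rho)\le C\rho^{-1}\int_{B_{2\rho}}|u-u(z_0)|$. So the theorem applies at every Lebesgue point of $u$.

\section{Proof of the controllability result}

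In \cite{DP} the control is the boundary trace of $v$. In our setting this trace need not exist. We impose the values of $v$ near the boundary instead, and we separate the two inequalities $u\le v$ and $u\ge v$ so that all limits are monotone.

\begin{prop}\label{prop:control}
Let $T\ge\tau_\Omega(K_I)$. Let $u_0$ and the entropy solution $v$ on $[0,T]\times\Omega$ take values in $I$. Then an entropy solution $u$ with values in $I$ steers $u_0$ to $v(T)$ in time $T$. If $u_0\le v(0)$, one can take $u\le v$.
\end{prop}

\begin{proof}
Extend $u_0$ and $v$ outside $\Omega$ by a constant in $I$. Let $\Omega_i\Subset\Omega$ be an increasing exhaustion by open sets. For integers $i,j,m,n$, define $u^{ijmn}$ by starting from $u_0$ and following $\mathcal S_t$, with the following instantaneous corrections, made in this order:
\begin{itemize}
\item at the multiples of $2^{-m}T$, replace $u$ by $\min(u,v)$ outside $\Omega_i$;
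\item at the multiples of $2^{-n}T$, replace $u$ by $\max(u,v)$ outside $\Omega_j$.
\end{itemize}
At these times $u^{ijmn}$ denotes the corrected value. This function takes values in $I$, and in $\Omega_i\cap\Omega_j$ it is an entropy solution with initial datum $u_0$.

All the operations preserve order. The first correction lowers the function and the second raises it. Hence $u^{ijmn}(t)$ is nondecreasing in $i$ and $n$, and nonincreasing in $j$ and $m$. The iterated limit
\[
u(t)=\lim_i\lim_j\lim_m\lim_n u^{ijmn}(t)
\]
therefore exists for every $t$. It is an entropy solution on $[0,T]\times\Omega$ with $u(0)=u_0$.

Let $h=2^{-m}T$ satisfy $h\max_I|f'|<\dist(\Omega_i,\R^d\setminus\Omega)$, and set
\[
Z_l=\supp(u^{ijmn}-v)^+(lh)\subset\overline{\Omega_i}.
\]
The second correction does not change $(u^{ijmn}-v)^+$, and the first can only reduce it. Applying Lemma~\ref{lem:cone} between consecutive corrections, we get $Z_{l+1}\subset Z_l+hK_I$. A point of $Z_{2^m}$ would thus be the end of a polygonal $K_I$-path of duration $T$, which stays in $\Omega$ by the choice of $h$. No such path exists, so $u^{ijmn}(T)\le v(T)$. The opposite inequality holds in the same way when $n$ is large in terms of $j$. Hence $u(T)=v(T)$.

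If $u_0\le v(0)$, all the sets $Z_l$ are empty. Then $u\le v$ at dyadic times, and at all times by continuity.
\end{proof}

The next lemma sweeps the domain with fronts, in the spirit of \cite{H,L}. No single front needs to be available for the whole range of $u_0$.

\begin{lemma}\label{lem:constant}
Let $\Omega$ be bounded, $f'(k)\ne0$ and $M\ge|k|$. There is a time in which every $u_0$ with $\|u_0\|_\infty\le M$ can be steered to the constant $k$.
\end{lemma}

\begin{proof}
Put $w=f'(k)$ and $\varphi=w\cdot f$. Suppose that $k\le k'<y$ and that, for one of the two signs and some $\sigma>0$,
\begin{equation}\label{eq:sweep}
\pm(\varphi(\xi)-\varphi(k'))\ge\sigma(\xi-k')\quad\text{on }[k',y].
\end{equation}
Take a state bounded above by $y$, extend it by $k$ outside $\Omega$ and apply $\mathcal S_t$. Lemma~\ref{lem:cone}, with $v=k'$ and $K=\{|\omega|\le C,\ \pm w\cdot\omega\ge\sigma\}$, shows that the solution is at most $k'$ in $\Omega$ for $t>|w|\operatorname{diam}(\Omega)/\sigma$.

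Let $Y$ be the set of $y\ge k$ such that all the data can be steered, in a common time, to states with values in $[-M,\min(y,M)]$. It is a half-line containing $M$. Let $y_*=\inf Y$ and suppose that $y_*>k$. Since $\varphi'(k)>0$, the function $\varphi$ is not constant on $[k,y_*]$. So, for a suitable sign and small $\sigma>0$, the minimum of $\pm\varphi(\xi)-\sigma\xi$ on $[k,y_*]$ is strictly less than its value at $y_*$. If $k'<y_*$ is a minimizer, \eqref{eq:sweep} holds for some $y>y_*$. Thus $k'\in Y$, a contradiction.

Hence $y_*=k$. Since \eqref{eq:sweep} holds for $k'=k$ and $y$ close to $k$, we get $k\in Y$. The same argument from below, which preserves the bound $u\le k$, ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:control}]
For (i), extend $u_0$ by a constant in $I$ and follow $\mathcal S_t$ until the time $T_1-\tau$. Then apply Proposition~\ref{prop:control} to $v(T_2-\tau+\cdot)$. For (ii), first reach a constant of $I$ by Lemma~\ref{lem:constant}, and then use (i).

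For (iii), divide $I$ by points $k_0<\dots<k_N$ into intervals $I_l=[k_{l-1},k_l]$ with $0\notin K_{I_l}$. Put $t_0=0$ and $t_l=t_{l-1}+\tau_\Omega(K_{I_l})$. By Lemma~\ref{lem:constant} and a shift in time, it suffices to steer $k_0$ to $v(t_N)$ in time $t_N$.

Since $v$ is shock-free, all its truncations are weak solutions. Hence $v_l=\max(k_{l-1},\min(v,k_l))$ is an entropy solution. Proposition~\ref{prop:control} gives an entropy solution $u_l\le v_l$ with values in $I_l$, equal to $k_{l-1}$ for $t\le t_{l-1}$ and to $v_l$ for $t\ge t_l$. Where $u_l>k_{l-1}$ we have $t>t_{l-1}$ and $v>k_{l-1}$, so $u_i=k_i$ for all $i<l$. Therefore $u=k_0+\sum_l(u_l-k_{l-1})$ satisfies
\[
\Phi(u)=\Phi(k_0)+\sum_l\big(\Phi(u_l)-\Phi(k_{l-1})\big)
\]
for every function $\Phi$. The entropy inequalities of the $u_l$ thus add up to those of $u$. Finally $u(0)=k_0$ and $u(t_N)=v(t_N)$.
\end{proof}

\section{Proof of the optimality result}

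From now on $f$ is strongly non degenerate on $I$.

\subsection{Backward propagation and reflection}

\begin{lemma}\label{lem:transport}
Let $u$ be a $BV_\loc$ entropy solution and $w$ a smooth solution in an open subset of $\R^{1+d}$. Then $F'(w)\cdot D\chi_{\{u=w\}}\le0$.
\end{lemma}

\begin{proof}
Take $\eta\in\mathcal C_c^\infty((-1,1);[0,1])$ with $\eta(0)=1$. Then $\theta_\eps=\eta((u-w)/\eps)$ tends to $\chi_{\{u=w\}}$. The diffuse part of $F'(w)\cdot D\theta_\eps$ is
\[
\eps^{-1}\eta'\big((u-w)/\eps\big)\,\big(F'(w)-F'(u)\big)\cdot\tilde Du .
\]
The coefficient of $\tilde Du$ is uniformly bounded and tends to zero at every point.

The jump part has density $j_\eps=(\theta_\eps^+-\theta_\eps^-)\,n\cdot F'(w)$, with $|n|=1$. By \eqref{eq:lax}, $\pm\theta_\eps^\pm\,n\cdot F'(w)\le C\eps$, so $j_\eps\le C\eps$. If $|u^+-u^-|\le\eps$ and $j_\eps\ne0$, both traces are within $2\eps$ of $w$. Then \eqref{eq:lax} gives $|n\cdot F'(w)|\le C\eps$, whence $j_\eps\le C|u^+-u^-|$. In all cases $j_\eps\le C\min(\eps,|u^+-u^-|)$, and we conclude by dominated convergence.
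\end{proof}

Thus the equality $u=w$ propagates backward along tubes of characteristics of $w$. It also propagates backward from a hypersurface transversal to $F'(w)$ on which the upstream trace of $u$ is $w$. Indeed, replacing $u$ by $w$ downstream gives another $BV_\loc$ entropy solution.

\begin{defi}\label{def:emitting}
Let $\Sigma$ be a smooth hypersurface with unit normal $n$, and let $a<b$ be smooth functions on $\Sigma$. Put $g(k)=n\cdot(F(k)-F(a))$. We say that $\Sigma$ \emph{absorbs $b$ and emits $a$} if, at each of its points,
\[
g'(a)=0<g''(a),\qquad g>0\text{ on }(a,b),\qquad g(b)=0>g'(b),\qquad F'(a)\cdot\nabla_\Sigma a>0 .
\]
The \emph{incoming side} is the one to which $n$ points, and the other is the \emph{outgoing side}. The case $a>b$ is defined through the change $u\mapsto-u$.
\end{defi}

\begin{lemma}\label{lem:reflection}
Suppose that $\Sigma$ absorbs $b$ and emits $a$. Let $u$ be a $BV_\loc$ entropy solution near $\Sigma$ whose trace on the outgoing side is $a$. Then its trace on the incoming side is $b$.
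\end{lemma}

\begin{proof}
We may assume $a<b$. Since $g>0$ on both sides of $a$ and $g<0$ just beyond $b$, condition \eqref{eq:oleinik} leaves only the values $a$ and $b$ for the incoming trace.

Suppose that this trace is $a$ on a set of positive measure. Then $\Sigma$ contains a Lebesgue point $z_0$ of $u$, with value $a(z_0)$. By Theorem~\ref{th:silvestre}, $u$ is uniformly close to $a(z_0)$ in a small ball around $z_0$. In particular both traces equal $a$ in this ball.

Let $D$ be the signed distance to $\Sigma$, positive on the incoming side. Extend $a$ as a constant along the normals and put $Y=F(u)-F(a)$. In a smaller ball,
\[
\Div Y=-F'(a)\cdot\nabla a\le-c<0,\qquad Y\cdot\nabla D=g(u)\ge0,
\]
and $Y$ has zero trace on $\Sigma$. Let $\zeta\ge0$ be a cut-off function in this ball, with $\zeta(z_0)>0$. Testing on $\{0<D<h\}$ with $(h-D)\zeta$ gives
\[
c\int_{\{0<D<h\}}(h-D)\zeta\le\int_{\{0<D<h\}}(h-D)\,|Y|\,|\nabla\zeta|=o(h^2).
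\]
The left side is bounded below by a positive multiple of $h^2$, a contradiction.
\end{proof}

\begin{defi}\label{def:ray}
A broken line $z_0,\dots,z_{N+1}$ is a \emph{reflected ray} of a solution $V$ if the following hold.
\begin{itemize}
\item[(a)] $V$ is smooth, with nonzero gradient, near each open segment $(z_j,z_{j+1})$, and this segment is a forward characteristic.
\item[(b)] Near $z_j$, $1\le j\le N$, $V$ jumps across a hypersurface $\Sigma_j\ni z_j$ which absorbs one trace and emits the other. The segment $(z_{j-1},z_j)$ arrives on the incoming side, where $V$ is smooth up to $\Sigma_j$.
\item[(c)] Let $1\le j\le N$ and let $U$ be a neighbourhood of a point of $(z_j,z_{j+1})$. Every point of the outgoing side close enough to $z_j$ is joined to $U$ by a forward characteristic near which $V$ is smooth.
\end{itemize}
\end{defi}

The arrival in (b) is transversal, because $g'(b)\ne0$.

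\subsection{A solution with many reflections}

Let $\alpha<\beta$ be interior to $I$. There is a linear map $\Pi:\R^{1+d}\to\R^3$ such that $G=\Pi(F-F(\alpha))$ satisfies
\begin{equation}\label{eq:G}
\begin{gathered}
G(\alpha)=0,\qquad G(\beta)=e_3,\qquad G'(\alpha)=e_1,\qquad G'(\beta)=e_2,\\
G_1>0>G_2\ \text{ and }\ G_3'>0\ \text{ on }(\alpha,\beta),\qquad G_1''(\beta)>0>G_2''(\alpha).
\end{gathered}
\end{equation}
To see this, fix $d-2$ points of $I\setminus[\alpha,\beta]$. The span of $1$ and of the components of $F$ has dimension $d+2$. By Rolle's theorem its nonzero elements have at most $d+1$ zeros in $I$. Choose nonzero $G_1$ and $G_2$ in this span, vanishing at the fixed points and at $\alpha,\beta$, with a double zero at $\beta$ for $G_1$ and at $\alpha$ for $G_2$. Choose a nonzero $G_3'$ in the span of the components of $F'$, vanishing at the fixed points and at $\alpha,\beta$. These functions have no further zeros, even counting multiplicity, and \eqref{eq:G} follows by normalization.

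We denote points of $\R^3$ by $(p,q,r)$ and work with the equation
\begin{equation}\label{eq:reduced}
\Div G(V)=0 .
\end{equation}
Entropy solutions and reflected rays are defined as before, with $G$ in place of $F$. Note that \eqref{eq:G} is preserved by the symmetry
\begin{equation}\label{eq:sym}
(p,q,r,V)\mapsto(q,p,r,\alpha+\beta-V),
\end{equation}
for which the new flux is $(-G_2,-G_1,1-G_3)(\alpha+\beta-\cdot)$.

Consider a staircase $P_0,\dots,P_{N+1}$ in the plane $r=0$. Its sides $\Lambda_j=[P_j,P_{j+1}]$ have length $\ell_j>0$, and direction $e_1$ for even $j$ and $e_2$ for odd $j$. Assume that $P_1,\dots,P_N$ lie in the square $(-R,R)^2$ and that $P_0,P_{N+1}$ lie outside its closure. Fix points $y_0$ and $y_1$ of the square, interior to $\Lambda_0$ and $\Lambda_N$ respectively.

\begin{prop}\label{prop:ray}
For every small $\mu>0$, and then every small $\delta>0$, equation \eqref{eq:reduced} has an entropy solution $V$ in $Q=(-R,R)^2\times(-\infty,\delta)$, with values in $[\alpha-2\mu\delta,\beta+2\mu\delta]$ and of bounded variation on bounded sets. It has reflected rays arbitrarily close to the broken line $y_0,P_1,\dots,P_N,y_1$, on whose segments $V$ is arbitrarily close to $\alpha$ and $\beta$ alternately.
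\end{prop}

\begin{proof}
For $r\le0$ the solution will be $\alpha$ above the staircase and $\beta$ below it. For $r>0$ these states are slowly pulled apart, and a thin fan opens along each side. Each fan bends the next side and makes it emit the next fan.

We describe the construction for even $j$; the odd case follows from \eqref{eq:sym}. When dealing with $\Lambda_j$ we put the origin at $P_j$. Set $\kappa=-G_2''(\alpha)>0$. In Steps 1--3 all objects are smooth and are defined for both signs of $r$.

\medskip\noindent\textbf{Step 1. The background.}
Define $A(p,r)$, in the original coordinates, by
\[
A=\alpha-\mu\big(r-p\,G_3'(A)/G_1'(A)\big).
\]
For small $\mu$ and $|r|$, this is a smooth solution of \eqref{eq:reduced} on a range of $p$ that covers the square and the staircase. Its level sets are planes containing the direction $G'(A)$. Moreover $A=\alpha$ at $r=0$, and $-2\mu\le A_r<0$. Let $B(q,r)$ be the symmetric solution, so that $B=\beta$ at $r=0$ and $0<B_r\le2\mu$.

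Let $H_j$ be the surface $q=\psi(r)$, where
\[
\psi'=(G_2/G_3)\big(B(\psi,r)\big),\qquad\psi(0)=0 .
\]
Then $\psi=O(r^2)$. The normal $(0,-1,\psi')$ is orthogonal to $G'(\alpha)$ and to $G(B)-G(\alpha)$.

\medskip\noindent\textbf{Step 2. The fan along a side.}
Suppose we are given a smooth family of curves $C_\xi$, parametrized by $r$, for $(r,\xi)$ near $(0,\alpha)$. Assume that $C_\alpha$ lies in $H_j$ and passes through the origin. Let $\pi(r,\xi)$ be the $p$-coordinate along $C_\xi$. Near $\Lambda_j$, the cylinder over $C_\xi$ with direction $G'(\xi)$ is a smooth graph $q=h(p,r,\xi)$, and $h(p,r,\alpha)=\psi(r)$. We require
\begin{equation}\label{eq:envelope}
h_\xi=0\quad\text{for }p=\pi(r,\xi).
\end{equation}
For $j=0$ we take $C_\xi=H_0\cap\{p=0\}$, and \eqref{eq:envelope} is clear. For $j\ge1$ the curves come from Step 3.

The cylinders satisfy $h_pG_1'(\xi)+h_rG_3'(\xi)=G_2'(\xi)$. Differentiating in $\xi$ gives $h_{p\xi}(p,0,\alpha)=-\kappa$. Hence, near $\Lambda_j$ and for $\xi$ near $\alpha$,
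\begin{equation}\label{eq:monotone}
h_\xi<0\quad\text{for }p>\pi(r,\xi),\qquad\qquad h_\xi(p,0,\alpha)=-\kappa p .
\end{equation}
So the equation $q=h(p,r,\phi_j)$ defines a smooth solution $\phi_j$ of \eqref{eq:reduced} near $P_{j+1}$, with
\begin{equation}\label{eq:arrival}
\phi_j=\alpha\ \text{ on }H_j,\qquad\nabla\phi_j(P_{j+1})=-e_2/(\kappa\ell_j).
\end{equation}

\medskip\noindent\textbf{Step 3. The reflection at a vertex.}
Assume that $\phi=\phi_{j-1}$ has been constructed. By the symmetric form of \eqref{eq:arrival}, $\phi=\beta$ on $H_{j-1}$ and $\nabla\phi(0)=\lambda e_1$, where $\lambda>0$ does not depend on $\mu$. Put $m=-A_r(0)$ and $m'=B_r(0)$. Both lie in $(0,2\mu]$, and we take $\mu$ so small that $\kappa m<\lambda$.

The set $H_j\cap\{\phi=B\}$ is a curve on which
\[
p=p_2(r)=m'r/\lambda+O(r^2).
\]
We look for a surface $q=s(p,r)$, tangent to $H_j$ along this curve, and for a function $a(p,r)$, such that on the surface
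\begin{equation}\label{eq:contact}
n\cdot G'(a)=0,\qquad n\cdot(G(\phi)-G(a))=0,\qquad\text{where } n=(s_p,-1,s_r).
\end{equation}
By the implicit function theorem, the first equation gives $a$ as a smooth function of $\nabla s$, with $a=\alpha-s_p/\kappa+O(|\nabla s|^2)$, and $a=\alpha$ when $s_p=0$. The second equation becomes a first order equation for $s$. By Step 1, it is satisfied on $p=p_2(r)$ by the Cauchy data $s=\psi$, $\nabla s=(0,\psi')$. At the origin its derivatives with respect to $(s_p,s_r)$ are $(0,1)$. Since $p_2'(0)\ne0$, the data are noncharacteristic, and the method of characteristics gives a smooth solution near the origin.

Differentiating the second equation at the origin gives $ds_r=d\phi$, so $s_{pr}(0)=\lambda$. As $s_p=0$ on $p=p_2(r)$, we get $s_{pp}(0)=-\lambda^2/m'$. Thus
\begin{equation}\label{eq:a}
a=\alpha+\frac\lambda\kappa\Big(\frac{\lambda p}{m'}-r\Big)+O(p^2+r^2).
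\end{equation}
Near the origin, $a$ and $a-A$ therefore increase with $p$. We have $a=\alpha$ exactly for $p=p_2(r)$, and $a=A$ exactly for
\[
p=p_1(r)=\Big(1-\frac{\kappa m}\lambda\Big)\frac{m'r}\lambda+O(r^2).
\]
For small $r>0$ this gives $0<p_1(r)<p_2(r)$.

Let $C_\xi$ be the level curve $a=\xi$ on the graph of $s$. By \eqref{eq:contact}, the cylinder over $C_\xi$ is tangent to this graph. So $h(p,r,a)=s$ and $h_p(p,r,a)=s_p$. Differentiating the first identity in $p$ gives $h_\xi a_p=0$, which is \eqref{eq:envelope}. Steps 2 and 3 can thus be iterated along the whole staircase.

For $p<p_1(r)$ we need a shock between $A$ and $\phi$. Let $q=\tilde s(p,r)$ solve
\[
\tilde n\cdot(G(\phi)-G(A))=0,\qquad\tilde n=(\tilde s_p,-1,\tilde s_r),\qquad\tilde s=s\ \text{ for }p=p_1(r).
\]
This problem is noncharacteristic because $p_1'(0)>0$. On the initial curve $s$ satisfies the same equation, so $\nabla\tilde s=\nabla s$ there. As before, $\tilde s_{pr}(0)=\lambda$. The function $\tilde n\cdot G'(A)$ vanishes on $p=p_1(r)$, and its $r$-derivative at the origin is $\lambda-\kappa m>0$. Hence, near the origin,
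\begin{equation}\label{eq:chamfer}
\tilde n\cdot G'(A)>0\quad\text{for }p<p_1(r).
\end{equation}

\medskip\noindent\textbf{Step 4. The solution.}
For $0<r<\delta$, replace the side $\Lambda_j$ by the $\mathcal C^1$ graph $q=\sigma(p,r)$, where
\[
\sigma=\tilde s\ \text{ for }p\le p_1,\qquad\sigma=s\ \text{ for }p_1\le p\le p_2,\qquad\sigma=\psi\ \text{ for }p\ge p_2 .
\]
For $j=0$ take $p_1=p_2=0$; only the last piece meets $Q$. Cut consecutive graphs at their intersection. Near $P_j$ this intersection lies on $H_{j-1}$, where $p=O(r^2)<p_1(r)$. For $r\le0$ keep the staircase. The resulting piecewise smooth surface divides $Q$ into an upper left part $Q^-$ and a lower right part $Q^+$.

For small $\eps>0$, let
\[
W_j=Q^-\cap\{r>0,\ p>p_1(r),\ q<\eps\}.
\]
These strips are disjoint. Put $\hat a=a$ for $p_1\le p\le p_2$ and $\hat a=\alpha$ for $p\ge p_2$. Then $h(p,r,\hat a)=\sigma$, and $\xi<\hat a$ implies $p>\pi(r,\xi)$. By \eqref{eq:monotone}, $h$ is strictly decreasing in $\xi$ on $[\alpha-\eps_0,\hat a]$, for a fixed small $\eps_0$. In particular $h(p,0,\alpha-\eps_0)$ has a positive minimum on $[0,\ell_j]$. So, if $\eps$ and then $\delta$ are small, the equation $q=h(p,r,\phi_j)$ defines $\phi_j<\hat a$ on all of $W_j$. This function is a smooth solution with nonzero gradient. It is continuous up to $q=\sigma$, where it equals $\hat a$.

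In $Q^-$ we set
\[
V=\alpha\ \text{ for }r\le0,\qquad V=\max(A,\phi_j)\ \text{ in }W_j\ (j\text{ even}),\qquad V=A\ \text{ elsewhere}.
\]
In $Q^+$ we use the symmetric definition, with $\beta$, $\min(B,\phi_j)$ for odd $j$, and $B$. The stated bounds on $V$ are clear.

We have $\phi_j<A$ on the part of $\partial W_j$ inside $Q^-$. On $p=p_1(r)$ and on $r=0$ this holds because $\hat a=A$ there, and on $q=\eps$ because $\delta$ is small. Thus $V$ is a locally Lipschitz solution in each of $Q^\pm$. Also $|\nabla\phi_j|\le-C\partial_q\phi_j$, so $\nabla\phi_j$ is integrable and $V$ has bounded variation on bounded sets.

It remains to check \eqref{eq:oleinik}. Along the graph of $\sigma$, near the origin, $\phi_{j-1}-B$ increases with $p$ and vanishes at $p_2(r)$. So for $r>0$ the traces $(V^-,V^+)$ from $Q^-$ and $Q^+$ are
\[
(A,\phi_{j-1})\ \text{ for }p<p_1,\qquad(a,\phi_{j-1})\ \text{ for }p_1<p<p_2,\qquad(\alpha,B)\ \text{ for }p>p_2 .
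\]
For $r<0$ they are $(\alpha,\beta)$, with $\sigma=0$. Put
\[
g(k)=(\sigma_p,-1,\sigma_r)\cdot(G(k)-G(V^-)).
\]
In every case $g(V^-)=g(V^+)=0$ and $g'(V^-)\ge0$, by Steps 1 and 3 and in particular \eqref{eq:chamfer}. For small $\delta$, $g$ is $\mathcal C^2$-close to $-G_2$. Hence $g''>0$ in a fixed neighbourhood of $\alpha$, $g'<0$ in a fixed neighbourhood of $\beta$, and $g>0$ between these neighbourhoods. It follows that $g>0$ on $(V^-,V^+)$, so $V$ is an entropy solution.

By \eqref{eq:a} we also have $G_1'(a)a_p+G_3'(a)a_r>0$. Therefore, for $j\ge1$, the surface
\[
\Sigma_j=\{q=s(p,r),\ 0<r<\delta,\ p_1(r)<p<p_2(r)\}
\]
absorbs $\phi_{j-1}$ and emits $a$. On it, $A<a<\alpha$ and $\beta<\phi_{j-1}<B$.

\medskip\noindent\textbf{Step 5. The rays.}
Let $O_j=\{z\in W_j:\phi_j>A\}$, an open set on which $V=\phi_j$. Near a point of $\Sigma_j$, the outgoing side lies in $O_j$ and the incoming side lies in $O_{j-1}$.

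Take $z\in O_j\cup\Sigma_{j+1}$ with $r(z)$ small, and let $\xi=\phi_j(z)$. The line through $z$ with direction $G'(\xi)$ lies on the cylinder $q=h(p,r,\xi)$. Since $A(z)<\xi<\alpha$, it runs along $\Lambda_j$ at distance $O(r(z))$. On this line $A-\xi$ cannot vanish without vanishing identically. So $A<\xi<\alpha$ all along it, and in particular $r>0$.

If $j\ge1$, the function $p-\pi(r,\xi)$ increases along the line and vanishes at one point $z'\in C_\xi$. There $A<a=\xi<\alpha$, so $z'\in\Sigma_j$. Beyond $z'$ and near the vertex we have $a>\xi>A$, hence $p>p_1(r)$ and $\xi<\hat a$. Away from the vertex these two inequalities are obvious. By \eqref{eq:monotone} the line then lies above the graph of $\sigma$. It thus stays in $O_j$ from $z'$ until it crosses the next side or leaves $Q$. For $j=0$ the same holds from the point where the line enters $Q$.

There are points of $O_N$ arbitrarily close to $y_1$. Starting from one of them and following these lines backward, we meet $\Sigma_N,\dots,\Sigma_1$ in turn, and we stop near $y_0$. This broken line has properties (a) and (b) of Definition~\ref{def:ray}. Property (c) follows from the preceding paragraph and the continuity of $\phi_j$ up to $\Sigma_j$.
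\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:obstruction}]
Take a path of duration $T$ in $\Omega$ with velocity $\theta(t)f'(\alpha)+(1-\theta(t))f'(\beta)$. On each interval of a fine partition, use first the velocity $f'(\alpha)$ for the time $\int\theta$, and then $f'(\beta)$. The new path is uniformly close to the old one. After a small perturbation, we may assume that $\alpha,\beta$ are interior to $I$ and that all pieces have positive duration. We obtain a polygonal path $\gamma$ in $\Omega$ with velocities $f'(\alpha)$ and $f'(\beta)$ alternately. We prolong its first and last pieces slightly beyond $[0,T]$.

Choose $\rho$ so large that the backward cones with speeds in $K_I$, issued from points near the graph of $\gamma$, stay in $\{|x|<\rho\}$ down to $t=-1$. Choose $R$ such that the first two components of $\Pi z$ lie in $(-R,R)$ for $-1\le t\le T+1$ and $|x|\le\rho$. By \eqref{eq:G}, $\Pi$ maps the graph of $\gamma$ to a staircase in a plane $r=\mathrm{const}$. We add a constant to the third component of $\Pi$ so that this plane is $r=0$. We prolong the two end sides out of the square and apply Proposition~\ref{prop:ray}.

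The function $V\circ\Pi$ is a $BV$ entropy solution of \eqref{eq:claw} in $\{-1<t<T+1,\ |x|<\rho,\ r<\delta\}$. Pick $t_0\in(-1,0)$ at which its slice has bounded variation. Extend this slice by $\alpha$ to $\R^d$, and let $v$ be the Kruzhkov solution with this datum at time $t_0$. It takes values in $[\alpha-2\mu\delta,\beta+2\mu\delta]\subset I$. On this interval $G_3'\ge-C\mu\delta$, with $C$ depending only on $G$. We take $\mu$ so small that $C\mu(T+2)<1/2$. Backward cones with the corresponding speeds, issued from $\{r<\delta/2\}$, then stay in $\{r<\delta\}$. By Lemma~\ref{lem:cone}, $v=V\circ\Pi$ near the graph of $\gamma$ for $t\ge t_0$. Set $v_0=v(0)$.

A reflected ray of $V$ lifts to one of $V\circ\Pi$, by following $F'(\xi)$ in place of $G'(\xi)$. We thus get a reflected ray $z_0,\dots,z_{N+1}$ as close as we wish to the graph of $\gamma$. It lies over $\Omega$, its first open segment crosses $t=0$, and its last one crosses $t=T$.

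Now let $u$ be as in the statement. By Lemma~\ref{lem:transport}, applied from the hyperplane $t=T$, we have $u=v$ near a point of the last segment. Suppose that $u=v$ near a point of $(z_j,z_{j+1})$, with $j\ge1$. By Definition~\ref{def:ray}(c) and Lemma~\ref{lem:transport}, $u=v$ on the outgoing side of $\Sigma_j$ near $z_j$. By Lemma~\ref{lem:reflection}, $u$ and $v$ have the same trace on the incoming side. By Lemma~\ref{lem:transport}, applied from $\Sigma_j$, $u=v$ near a point of $(z_{j-1},z_j)$.

By induction, $u=v$ for $t>0$ in a tube of characteristics around the first segment. This tube depends only on $v$. Continuity in time gives $u(0)=v_0$ on a ball $U_0$. On that ball $\nabla_zv\ne0$ and $F'(v)\cdot\nabla_zv=0$, so $v_0$ is not constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Assume the replacement condition and let $T\ge L(w)/c(w)$. Solve the Cauchy problem with datum $u_0$ in the smallest open slab orthogonal to $w$ that contains $\Omega$, and $v_0$ outside. The solution is in $BV_\loc$, and by Lemma~\ref{lem:cone} it equals $\mathcal S_Tv_0$ in the slab at time $T$. Together with \eqref{eq:minimax}, this proves sufficiency in (a) and (b).

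For necessity, note that $(1,f_1',\dots,f_d')$ is a Chebyshev system on $I$. By the theorem on principal representations, \cite[Chapter II, \S3]{KS}, every interior point of $K_I$ is a convex combination of $\lfloor d/2\rfloor+1$ points of $f'(I)$. For $d\in\{2,3\}$ this number is $2$. Since $K_I$ has nonempty interior, compactness shows that every $\omega\in K_I$ lies on a chord $[f'(\alpha),f'(\beta)]$ with $\alpha<\beta$.

If the replacement condition fails, then $0\in K_I$, and the exit time of a chord through $0$ is infinite. If $\Omega$ is convex and $T<\tau_\Omega(K_I)$, take a $K_I$-path of duration greater than $T$ and replace it by the segment with the same endpoints. Its constant velocity lies on a chord, whose exit time thus exceeds $T$. In both cases Theorem~\ref{th:obstruction} gives a target to which no constant state can be steered in time $T$ by a $BV_\loc$ solution.
\end{proof}

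\end{document}
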